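\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\LARGE Nodal domains of singular sub-Laplacians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pleijel's theorem says that in dimension at least two, the $k$-th eigenfunction of the Laplacian eventually has at most $\gamma k$ nodal domains, with $\gamma<1$. We show that this is false for H\"ormander sums of squares on smooth domains. In each dimension $n\geq3$ we give an operator with polynomial coefficients and a bounded domain with $C^\infty$ boundary for which Courant's bound is asymptotically attained along a set of indices of upper density one. The operator is elliptic on the closure of the domain except at one characteristic boundary point.

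Such behavior requires a characteristic point. For every smooth sub-Laplacian on a closed manifold, or on a domain with noncharacteristic boundary, we prove that a Pleijel bound holds along a set of indices of positive lower density. Nothing is assumed about the singular set or the eigenvalue asymptotics.
\end{abstract}

\section{Introduction}

The number of nodal domains of an eigenfunction is one of the oldest links between spectral theory and geometry. On an interval the $k$-th eigenfunction has exactly $k$ of them. In higher dimensions Courant's theorem allows at most $k$, and Pleijel's theorem says that a definite fraction of these is missing when $k$ is large. In this paper we ask whether the same is true for sub-Laplacians, a question raised by Eswarathasan and Letrouit \cite[Sec.~1.5.1]{EL} and taken up by Frank and Helffer \cite{FH}.

Our concern is with \emph{singular} structures, for which the number of brackets needed to span the tangent space changes from point to point. We obtain two results. The first is a counterexample: one singular point on a smooth boundary can make almost all of the first $K$ eigenfunctions oscillate like those of an interval, for arbitrarily large $K$.

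The second shows that this cannot happen if the boundary is empty or noncharacteristic, however complicated the singular set may be.

We begin with precise statements. We then recall the classical argument and its known extensions, describe the mechanism behind the counterexample, and outline the paper.

\subsection{Main results}

Let $X_1,\dots,X_p$ be smooth real vector fields on an $n$-manifold $M$ whose brackets of length at most $s_0$ span every tangent space, and let $\mu$ be a smooth positive density. For a relatively compact open set $\Omega\subset M$, the \emph{sub-Laplacian} $L=\sum X_i^*X_i$ with Dirichlet conditions is defined by closing the form
\[
q(f)=\sum_i\int|X_if|^2\,d\mu,\qquad f\in C_c^\infty(\Omega).
\]
Its spectrum $\lambda_1\leq\lambda_2\leq\cdots$ is discrete. Let $(u_k)$ be \emph{any} corresponding orthonormal basis of real eigenfunctions, and let $\nu_k$ be the number of components of $\{u_k\neq0\}$. Following \cite{FH}, we say that Pleijel's theorem holds if $\limsup\nu_k/k<1$. A point of a smooth boundary is \emph{characteristic} if every $X_i$ is tangent to the boundary there.

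For $n\geq3$, write the points of $\R^n$ as $(x,z,y)\in\R\times\R^{n-2}\times\R$. Put $m=n+2$ and consider, with Lebesgue measure, the $n$ vector fields
\begin{equation}\label{eqn:fields}
\partial_x,\quad\partial_{z_1},\dots,\partial_{z_{n-2}},\quad a\,\partial_y,\qquad\text{where } a=x^{2m}+y^2.
\end{equation}
They are bracket generating, since $(\operatorname{ad}\partial_x)^{2m}(a\partial_y)=(2m)!\,\partial_y$.

\begin{theorem}\label{thm:A}
Let $n\geq3$. There is a bounded domain $\Omega\subset\R^n$ with $C^\infty$ boundary, diffeomorphic to a ball, on which the sub-Laplacian of \eqref{eqn:fields} has the following properties.
\begin{enumerate}
\item It is elliptic on $\overline\Omega\setminus\{0\}$, and $0$ is the only characteristic point of $\partial\Omega$.
\item There are integers $K_j\to\infty$ such that, for all large $j$,
\[
\#\{k\leq K_j:\ \nu_k\geq(1-1/j)k\}\geq(1-1/j)K_j .
\]
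\end{enumerate}
In particular $\limsup\nu_k/k=1$, and Pleijel's theorem fails.
\end{theorem}

After a polynomial change of variables which preserves volume, the domain is even strictly convex. Part 2 implies that for every $c>0$ the set $\{k:\nu_k\leq(1-c)k\}$ has lower density zero. Our second theorem rules this out when there are no characteristic points.

\begin{theorem}\label{thm:B}
Let $M$ be closed, of dimension $n\geq2$, with any smooth bracket generating vector fields. Suppose that $\Omega=M$, or that $\partial\Omega$ is smooth and has no characteristic points. Then there is $c>0$ such that for all large $K$,
\[
\#\{k\leq K:\ \nu_k\leq(1-c)k\}\geq cK .
\]
\end{theorem}

Theorem \ref{thm:A} answers the question negatively in the setting of \cite{FH}, where characteristic points are allowed. The setting of \cite{EL} excludes them, and there Theorem \ref{thm:B} is only a partial answer: we do not prove that its bound holds for \emph{all} large $k$.

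\paragraph{Example}
For $n=3$, the operator of Theorem \ref{thm:A} is
\[
L=-\partial_x^2-\partial_z^2-\partial_y(x^{10}+y^2)^2\partial_y ,
\]
and $\partial\Omega$ agrees to infinite order at the origin with the surface $y=x^2$. Theorem \ref{thm:B} applies to the fields $\partial_x$, $\partial_z$, $(\sin^{10}x+\varphi(y,z))\partial_y$ on the $3$-torus for every smooth $\varphi$, for instance one whose zero set is a Cantor set.\hfill$\square$

\subsection{The classical theory of nodal domains}

Let $\Omega\subset\R^n$ be bounded and let $L=-\Delta$. Each nodal domain of $u_k$ has first Dirichlet eigenvalue $\lambda_k$, so the Faber--Krahn inequality bounds its volume from below by a multiple of $\lambda_k^{-n/2}$. Weyl's law expresses $\lambda_k$ in terms of $k$. Comparing the two constants gives $\limsup\nu_k/k<1$ for $n\geq2$. This argument is due to Pleijel \cite{Pleijel} in the plane, and was carried over to Riemannian manifolds by B\'erard and Meyer \cite{BM}. For other boundary conditions and for nonsmooth spaces, see \cite{Lena} and \cite{DFV}.

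Courant's bound $\nu_k\leq k$ holds for analytic sub-Laplacians \cite{EL}, with no condition on the boundary \cite{FH}. For \emph{equiregular} structures, in which the brackets up to each length span a bundle, Frank and Helffer \cite{FH} reduced Pleijel's theorem to a comparison between the Faber--Krahn and Weyl constants of the tangent groups. They verified it for all but four of the products of a Heisenberg group with a Euclidean space, and Qiu \cite{Qiu} did so for all but four groups of $H$-type. A class of degenerate elliptic operators is treated in \cite{FH2}.

For a singular structure, most eigenfunctions may concentrate at the singular set, where the local model is not a group. Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT} obtained Weyl laws in the analytic case and under stratification hypotheses, and showed that flat coefficients produce much less regular asymptotics. To prove Theorem \ref{thm:B} we therefore compare nodal domains with eigenvalues only in selected small regions. Averaging over the energy turns this local comparison into a global one.

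\subsection{Waveguides}

That a smooth domain can be thin, in the sub-Riemannian sense, at a characteristic point is familiar from potential theory \cite{HH}. It is also well known that the low eigenfunctions of a thin tube have the nodal pattern of an interval; see, for example, \cite{FK}. Our construction combines these two facts.

Near $x=y=0$ the field $a\partial_y$ is very slow. A paraboloid whose tip reaches just below the plane $y=0$ is therefore, for $L$, an extremely long tube of almost constant cross-section. Between the first two eigenvalues of the cross-section only one mode propagates along the tube, and it contributes one nodal domain for each eigenvalue. If the tube is long enough, it accounts for almost all of the spectrum up to that energy. We will fit infinitely many such tubes into one smooth boundary.

\subsection{Summary}

Section \ref{sec:prelim} collects the counting principles and the published estimates that we use. In Section \ref{sec:I} we build the domain and count its eigenvalues. In Section \ref{sec:II} we count nodal domains and prove Theorem \ref{thm:A}.

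Section \ref{sec:carnot} contains an auxiliary estimate on Carnot groups, from which Theorem \ref{thm:B} is deduced in Section \ref{sec:nonchar}. A Euclidean convolution inequality is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Counting functions}

Let $N(\lambda)=\#\{k:\lambda_k<\lambda\}$. For a measurable set $S$, let $\ind_S(\lambda)$ be the largest dimension of a subspace of the form domain on which
\[
\int_S\Big(\sum_i|X_if|^2-\lambda f^2\Big)d\mu
\]
is negative definite; functions are extended by zero outside $\Omega$. Then $N=\ind_\Omega$. The index of a sum of quadratic forms is at most the sum of their indices, so $\ind_{S\cup S'}\leq\ind_S+\ind_{S'}$ for disjoint $S,S'$.

Call two functions \emph{disjoint} if their product vanishes almost everywhere. Disjoint functions are orthogonal for $q$, because $X_if=0$ almost everywhere on $\{f=0\}$. Let $P(\lambda)$ be the largest number of pairwise disjoint functions in the form domain with $q(f)<\lambda\|f\|^2$. The restriction of $u_k$ to a nodal domain lies in the form domain \cite[Thm.~2.2]{FH}, and hence has Rayleigh quotient $\lambda_k$. Thus
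\begin{equation}\label{eqn:nuP}
\nu_k\leq P(\lambda)\qquad\text{for all }k\leq N(\lambda).
\end{equation}
We write $N_B$ and $P_B$ when the Dirichlet problem is posed on another open set $B$.

\subsection{Sub-Riemannian geometry}\label{subsec:facts}

Let $M$ be closed and let $B(x,r)$ denote the Carnot--Carath\'eodory ball. By a \emph{system} on a subset of $\R^n$ we mean $p$ smooth vector fields together with a smooth positive density. The following facts are needed only for Theorem \ref{thm:B}.

\begin{enumerate}
\item[(F1)] The measure $\mu$ is doubling. If $Z_1,\dots,Z_n$ are brackets of the $X_i$, of lengths at most $s_0$ which add up to $Q$, then $\mu(B(x,r))\geq c\,r^Q\,|\mu_x(Z_1,\dots,Z_n)|$ for all $x$ and $r\leq1$ \cite{NSW}.

\item[(F2)] The heat kernel on $M$ satisfies $H_\theta(x,x)\leq C/\mu(B(x,\sqrt\theta))$ for $\theta\leq1$ \cite{JS}. So does the Dirichlet heat kernel of $\Omega$, which is smaller.

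\item[(F3)] For every $x$ and all small $r$ there is a smooth embedding $\Phi_{x,r}$ of the open unit ball of $\R^n$ into $B(x,Cr)$, and a constant $D_{x,r}>0$, such that the systems $(r\Phi_{x,r}^*X_i,\ D_{x,r}^{-1}\Phi_{x,r}^*\mu)$ are bounded in $C^\infty$, their densities are bounded below, and their brackets of length at most $s_0$ span uniformly \cite{NSW}, \cite[Ch.~3]{Street}.

\item[(F4)] A bracket generating system has regular points, near which it is equiregular. In privileged coordinates at such a point, with dilations $d_\rho$, the fields $\rho\,d_\rho^*X_i$ converge in $C^\infty_{\rm loc}$ as $\rho\to0$ to left-invariant fields spanning the first layer of an $n$-dimensional Carnot group. The normalized densities converge to Haar measure \cite{Bellaiche}.

\item[(F5)] For functions supported in a fixed compact set, $\|f\|_{H^\epsilon}^2\leq C(q(f)+\|f\|^2)$ with some $\epsilon>0$ \cite{Hormander}. The constants can be kept fixed under $C^\infty$-small perturbations of the system; see \cite{Street}.
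\end{enumerate}

\section{A characteristic point (Part I): eigenvalues}\label{sec:I}

In this section and the next, $L$ is the sub-Laplacian of \eqref{eqn:fields}.

\subsection{The domain}

In $\R^{n-2}$, let $z^j=(2^{-j},0,\dots,0)$ and $Q_j=z^j+2^{-j-3}(-1,1)^{n-2}$ for $j\geq1$. Fix a smooth $\chi$ with $0\leq\chi\leq1$, equal to $1$ on $[-1,1]^{n-2}$ and supported in $(-2,2)^{n-2}$. The functions $\chi_j(z)=\chi(2^{j+3}(z-z^j))$ have disjoint supports. With $\kappa_j=e^{-4^j}$, put
\[
g_0(z)=e^{-1/|z|^2}\Big(1-\sum_j\chi_j\Big)+\sum_j\kappa_j\chi_j\,|z-z^j|^2 .
\]
This function is smooth, flat at $0$, and positive except at $0$ and the $z^j$.

\begin{definition}
A sequence $(\delta_j)$ is \textbf{admissible} if $0<\delta_j\leq\kappa_j$, $\delta_{j+1}\leq\delta_j^2$, and $2\delta_j^2\leq g_0$ on $\operatorname{supp}\chi_j\setminus Q_j$. For such a sequence we set
\[
g=g_0-\sum_j\delta_j^2\chi_j,\qquad v=2\sum_j\delta_j\chi_j,\qquad
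\Omega_\infty=\{y>(x-v(z))^2+g(z)\}.
\]
\end{definition}

\begin{lemma}\label{lemma:domain}
There is a bounded smooth domain $\Omega\subset\Omega_\infty$, diffeomorphic to a ball, which coincides with $\Omega_\infty$ near the origin. It satisfies part 1 of Theorem \ref{thm:A}.
\end{lemma}

\begin{proof}
The derivatives of $\chi_j$ of any fixed order grow only exponentially in $j$, so $g$ and $v$ are smooth and flat at $0$. The shear $y\mapsto y+|z|^2$ takes $\Omega_\infty$ to the epigraph of a function which differs from $x^2+|z|^2$ by a function flat at the origin. Cutting off a small cap and rounding its edge gives a smooth strictly convex domain. Let $\Omega$ be its preimage.

We have $v^2+g\geq3\delta_j^2$ on $Q_j$, and $g>0$ at all other $z\neq0$. Hence $\overline\Omega$ meets $\{a=0\}=\{x=y=0\}$ only at the origin. There the fields \eqref{eqn:fields} span the tangent space $\{y=0\}$ of the boundary.
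\end{proof}

We will choose the $\delta_j$ one at a time. Until the last step of the proof, we fix $j$ and $\delta_1,\dots,\delta_{j-1}$, write $\delta=\delta_j$ and $\kappa=\kappa_j$, and let $\delta\to0$.

\subparagraph{Convention:} All estimates as $\delta\to0$ are uniform over the admissible continuations $(\delta_i)_{i>j}$, over the open sets $\Omega$ with
\begin{equation}\label{eqn:class}
\Omega_\infty\cap\{|(x,z,y)|<2^{1-j}\}\ \subset\ \Omega\ \subset\ \Omega_\infty\cap(-j,j)^n,
\end{equation}
and over the choice of eigenbasis. Constants may depend on the fixed data.

\medskip
Over $Q_j$, the set $\Omega_\infty$ is given by $(x-2\delta)^2+\kappa|z-z^j|^2<\delta^2+y$. Under the substitution
\begin{equation}\label{eqn:scaling}
x=\delta\xi,\qquad z=z^j+\delta\zeta,\qquad y=\delta^mt,
\end{equation}
this becomes $(\xi-2)^2+\kappa|\zeta|^2<1+\delta^{m-2}t$, and
\begin{equation}\label{eqn:model}
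\delta^2L=-\Delta-h^2\partial_t\,b^2\,\partial_t,\qquad b=\xi^{2m}+t^2,\qquad h=\delta^{m+1}=\delta^{n+3}.
\end{equation}
Here and below, $\Delta$ and $\nabla$ act in the variables $(\xi,\zeta)$.

\subsection{The cross-section}

Let $D$ be the ellipsoid $(\xi-2)^2+\kappa|\zeta|^2<1$ in $\R^{n-1}$, and let $\omega_1<\omega_2$ be its first two Dirichlet eigenvalues. Note that $b\geq1+t^2$ on $D$. For $t\in\R$ and $\sigma\in(\omega_1,\omega_2)$, define $\tau(t,\sigma)>0$ and $A(\sigma)$ by
\begin{equation}\label{eqn:tau}
\tau(t,\sigma)^2=\max_{0\neq\phi\in H_0^1(D)}\frac{\sigma\|\phi\|^2-\|\nabla\phi\|^2}{\|b(\cdot,t)\phi\|^2},\qquad
A(\sigma)=\frac1\pi\int_\R\tau(t,\sigma)\,dt .
\end{equation}
The maximizer $\phi_1$ is the ground state of $-\Delta+\tau^2b^2$, with eigenvalue $\sigma$. We take it positive; by Hopf's lemma its normal derivative does not vanish on $\partial D$. The function $\tau$ is continuous, and
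\begin{equation}\label{eqn:taubound}
\tau(t,\sigma)\leq\frac{\sqrt{\sigma-\omega_1}}{1+t^2}.
\end{equation}
Thus $A$ is positive, continuous and increasing, and $A(\sigma)\to0$ as $\sigma\to\omega_1$.

\begin{lemma}\label{lemma:liouville}
Fix $t$ and $\sigma$ as above, and let $0\leq c<\sqrt{\omega_2-\sigma}/\max_Db(\cdot,t)$. Suppose that $w\in C^\infty(\overline D\times\R)$ vanishes on $\partial D\times\R$ and satisfies
\[
-\Delta w-b(\cdot,t)^2\partial_s^2w=\sigma w,\qquad|w(\cdot,s)|\leq Ce^{c|s|}.
\]
Then $w$ is a multiple of $\phi_1\cos(\tau s-\vartheta)$ for some $\vartheta$, where $\tau=\tau(t,\sigma)$.
\end{lemma}

\begin{proof}
The Dirichlet problem $(-\Delta-\sigma)\phi_l=\beta_lb^2\phi_l$ has a basis of eigenfunctions which is orthogonal for the weight $b^2$. We have $\beta_1=-\tau^2$, and $\beta_2\geq(\omega_2-\sigma)/\max b^2>c^2$ by min--max. The coefficients $w_l(s)=\int_Dw\phi_lb^2$ satisfy $w_l''=\beta_lw_l$. The growth bound forces $w_l=0$ for $l\geq2$.
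\end{proof}

\subsection{The counting function}

Fix $\sigma_*\in(\omega_1,\omega_2)$. For $T\geq1$, define the \emph{core}
\[
C_T=\Omega\cap\{z\in Q_j,\ |y|<T\delta^m\}.
\]
We first show that the rest of the domain carries few eigenvalues.

\begin{lemma}\label{lemma:outside}
For fixed $T$, we have $h\,\ind_{\Omega\setminus C_T}(\sigma_*/\delta^2)\leq2\sqrt{\sigma_*}/T+o(1)$.
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ so small that both $\omega_2/(1+\eta)$ and $\pi^2/(8\eta)$ exceed $\sigma_*$. All indices are taken at $\sigma_*/\delta^2$. Put $\ell=\pi\delta/\sqrt{\sigma_*}$. By the Poincar\'e inequality, a box on which $a\geq a_0$ has index at most one if its $y$-side is at most $a_0\ell$ and its other sides are at most $\ell$. We divide $\Omega\setminus C_T$ into four parts.

(i) \emph{The part where $|y|\geq\eta\delta^2$.} On a layer $Y\leq|y|<2Y$ with $Y<j$ we have $a\geq Y^2$. Over $(-j,j)^{n-1}$ this layer can be divided into $O(\delta^{-n}/Y)$ boxes as above. Summing over $Y=2^l\eta\delta^2$ gives index $O(\delta^{-n-2})=o(1/h)$.

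In the other three parts, $|y|<\eta\delta^2$.

(ii) \emph{The part over $Q_1\cup\dots\cup Q_{j-1}$.} For small $\delta$, the points of $\Omega$ over $Q_i$ have $x>\delta_i/2$. On $\{x>\delta_i/2\}$ the function $a$ has a fixed positive lower bound. So $O(\delta^{1-n})$ boxes suffice.

(iii) \emph{The part where $z\notin Q_1\cup\dots\cup Q_j$.} Here $g\geq-\delta^4$. Each line in the $x$-direction therefore meets $\Omega$ within an interval of length $2\delta\sqrt{2\eta}$. The first Dirichlet eigenvalue of this interval is $\pi^2/(8\eta\delta^2)$, so the index is zero.

(iv) \emph{The part over $Q_j$.} In the variables \eqref{eqn:scaling} we have $T\leq|t|<\eta\delta^{2-m}$. All cross-sections lie in the dilate $D'$ of $D$ by the factor $\sqrt{1+\eta}$ about its center, and $D'$ has only one Dirichlet eigenvalue below $\sigma_*$. On an interval $I\subset\pm[t_0,2t_0]$ we have $b\geq t_0^2$. Separating variables on $D'\times I$, with Neumann conditions at the ends, bounds the index by $1+\sqrt{\sigma_*}/(\pi ht_0)$. Summing over both signs and over $t_0=2^lT$ gives
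\[
\frac{4\sqrt{\sigma_*}}{\pi hT}+O(\log(1/\delta)).
\]
Adding the four bounds proves the lemma.
\end{proof}

For fixed $T$, we straighten the core by dividing $(\xi-2,\zeta)$ by $\sqrt{1+\delta^{m-2}t}$, and keep the same names for the new variables. This identifies $C_T$ with $D\times(-T,T)$. The change of variables tends to the identity in $C^\infty$. Up to a common constant and factors $1+o(1)$, it takes the form $\delta^2q$ and the squared norm on $C_T$ to
\begin{equation}\label{eqn:form}
\int\big(|\nabla f|^2+h^2b^2|\partial_tf|^2\big)\qquad\text{and}\qquad\int f^2 .
\end{equation}

\begin{theorem}\label{thm:weyl}
As $\delta\to0$, $hN(\sigma/\delta^2)\to A(\sigma)$ uniformly for $\sigma$ in compact subsets of $(\omega_1,\sigma_*)$.
\end{theorem}

\begin{proof}
Fix $T$ and $\omega_1<\sigma'<\sigma<\sigma''<\sigma_*$, and partition $(-T,T)$ into finitely many intervals $I$. Let $t_I^-$ and $t_I^+$ be points of $\overline I$ nearest to and farthest from $0$.

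For an upper bound on $D\times I$, replace $b$ by $b(\cdot,t_I^-)$ in \eqref{eqn:form} and expand in a cosine series in $t$. On the $l$-th term the form is that of $-\Delta+(\pi hl/|I|)^2b(\cdot,t_I^-)^2$. This operator has at most one eigenvalue below $\sigma''$. By \eqref{eqn:tau} it has none if $\pi hl/|I|\geq\tau(t_I^-,\sigma'')$. With Lemma \ref{lemma:outside} we obtain
\[
\limsup hN(\sigma/\delta^2)\leq\frac1\pi\sum_I|I|\,\tau(t_I^-,\sigma'')+\frac{2\sqrt{\sigma_*}}T .
\]

For a lower bound, multiply the maximizer in \eqref{eqn:tau} at $(t_I^+,\sigma')$ by the $l$-th Dirichlet eigenfunction of $I$, for all $l\geq1$ with $\pi hl/|I|<\tau(t_I^+,\sigma')$. On the span of all these functions the quotient of the two integrals in \eqref{eqn:form} is less than $\sigma'$. Hence
\[
\liminf hN(\sigma/\delta^2)\geq\frac1\pi\sum_I|I|\,\tau(t_I^+,\sigma').
\]
Now refine the partition, let $\sigma',\sigma''\to\sigma$, and let $T\to\infty$. The convergence is locally uniform because $N$ is monotone and $A$ is continuous.
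\end{proof}

\section{A characteristic point (Part II): nodal domains}\label{sec:II}

Fix $\omega_1<\sigma_-<\sigma_+<\sigma_*$ and $T\geq1$. An eigenfunction which lives elsewhere in $\Omega$ need not oscillate in the core, so we first set such eigenfunctions aside.

\begin{definition}
An eigenfunction $u_k$ with $\sigma_-\leq\delta^2\lambda_k<\sigma_+$ is \textbf{guided} if $\int_{C_T}u_k^2\geq h^2$.
\end{definition}

\begin{lemma}\label{lemma:unguided}
At most $(2\sqrt{\sigma_*}/T+o(1))/h$ of the $u_k$ with $\sigma_-\leq\delta^2\lambda_k<\sigma_+$ are not guided.
\end{lemma}

\begin{proof}
Let $V$ be their span. By Theorem \ref{thm:weyl}, $\dim V=O(1/h)$. The Cauchy--Schwarz inequality then gives $\int_{C_T}f^2=O(h)\|f\|^2$ on $V$. For small $\delta$ and $0\neq f\in V$, it follows that
\[
\delta^2q(f)\leq\sigma_+\|f\|^2<\sigma_*\int_{\Omega\setminus C_T}f^2 .
\]
So $\dim V\leq\ind_{\Omega\setminus C_T}(\sigma_*/\delta^2)$, and Lemma \ref{lemma:outside} applies.
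\end{proof}

Straighten $C_{T+2}$ and put $s=t/h$. On $D\times\{|s|<(T+2)/h\}$, the equation $\delta^2Lu=\delta^2\lambda u$ is uniformly elliptic, its coefficients are bounded in $C^\infty$, and $u$ vanishes on the lateral boundary. If we translate by $s'$, where $hs'\to t$ and $\delta^2\lambda\to\sigma$, the coefficients converge in $C^\infty_{\rm loc}$ to those of Lemma \ref{lemma:liouville}.

The next lemma says that a guided eigenfunction looks like the propagating mode at \emph{every} point of the core. Write $I_T=[-T/h,T/h]$.

\begin{lemma}\label{lemma:profile}
Along a sequence $\delta\to0$, let $u$ be guided eigenfunctions with $\delta^2\lambda\to\sigma$, and let $s_1\in I_T$ with $hs_1\to t$. Then, along a subsequence, suitable multiples of $u(\cdot,s_1+s)$ converge in $C^1_{\rm loc}(\overline D\times\R)$ to $\phi_1\cos(\tau(t,\sigma)s-\vartheta)$ for some $\vartheta$.
\end{lemma}

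\begin{proof}
Normalize $u$ so that $\int u^2\,d\xi\,d\zeta\,ds=1$ on $C_{T+2}$, and let $U(s)=\max_D|u(\cdot,s)|$. Elliptic estimates up to the boundary give $U\leq C$ for $|s|\leq(T+1)/h$. Since $u$ is guided, $\max_{I_T}U\geq C^{-1}h^{3/2}$.

Choose $c>0$ so that Lemma \ref{lemma:liouville} allows the growth rate $2c$ for all $|t|\leq T+1$ and $\sigma\in[\sigma_-,\sigma_+]$. Put
\[
\psi(s)=\frac c{8T}|s-s_1|+c\operatorname{dist}(s,I_T),
\]
and let $s_2$ maximize $Ue^{-\psi}$ on $|s|\leq(T+1)/h$. The maximum is at least $C^{-1}h^{3/2}e^{-c/(4h)}$, whereas $Ue^{-\psi}\leq Ce^{-c/(2h)}$ for $|s|\geq(T+\frac12)/h$. Hence $|s_2|<(T+\frac12)/h$ for small $\delta$. As $\psi$ is $2c$-Lipschitz,
\[
U(s_2+s)\leq U(s_2)e^{2c|s|}\qquad\text{for }|s|\leq1/(2h).
\]
Pass to a subsequence with $hs_2\to t'$. By elliptic estimates, a further subsequence of $u(\cdot,s_2+s)/U(s_2)$ converges in $C^\infty_{\rm loc}(\overline D\times\R)$ to a function $w$ with $\max|w(\cdot,0)|=1$. By Lemma \ref{lemma:liouville}, $w$ is a nonzero multiple of $\phi_1\cos(\tau s-\vartheta)$, where $\tau=\tau(t',\sigma)$.

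In particular $U(s_2\pm\pi/\tau)/U(s_2)\to1$. If $|s_2-s_1|\geq\pi/\tau$, then moving from $s_2$ by $\pi/\tau$ towards $s_1$ lowers $\psi$ by at least $c\pi/(8T\tau)$. For small $\delta$ this contradicts the choice of $s_2$. So $s_2-s_1$ is bounded and $t'=t$. We finish by passing to a subsequence along which $s_2-s_1$ converges.
\end{proof}

\begin{theorem}\label{thm:nodal}
Uniformly over the guided eigenfunctions $u_k$,
\[
h\nu_k\geq A(\delta^2\lambda_k)-\sqrt{\sigma_*}/T-o(1).
\]
\end{theorem}

\begin{proof}
Fix $\ell>0$. We claim that for small $\delta$, every piece $D\times(s_1,s_1+\ell)$ of the core contains at least $\ell\,\tau(hs_1,\delta^2\lambda_k)/\pi-4$ entire nodal domains of $u_k$.

If not, apply Lemma \ref{lemma:profile} to a sequence of counterexamples. The limiting cosine takes the values $\pm1$, alternately, at no fewer than $\ell\tau/\pi-1$ points of $(0,\ell)$. The convergence is $C^1$ up to the boundary, $u_k$ vanishes there, and $\phi_1>0$ has nonzero normal derivative. So for small $\delta$, $u_k$ has a strict sign on the whole cross-section at each of these points, and the signs alternate. The nodal domain containing any such cross-section, other than the first and the last, is trapped between its two neighbors. This gives at least $\ell\tau/\pi-3$ distinct nodal domains in the piece, a contradiction.

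Summing over $\lfloor2T/(h\ell)\rfloor$ consecutive pieces, we find
\[
h\nu_k\geq\frac1\pi\int_{-T}^T\tau(t,\delta^2\lambda_k)\,dt-\frac{8T}\ell-o(1).
\]
Since $\ell$ is arbitrary, the theorem follows from \eqref{eqn:taubound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $\delta_1,\dots,\delta_{j-1}$ have been chosen, and put $\epsilon=1/j$. Fix $\sigma_+\in(\omega_1,\sigma_*)$. Choose $\sigma_-$, and then $T$, so that
\[
A(\sigma_-)<\tfrac\epsilon3A(\sigma_+),\qquad 2\sqrt{\sigma_*}/T<\tfrac\epsilon3A(\sigma_-).
\]
Let $K_j=N(\sigma_+/\delta^2)$. By Theorem \ref{thm:weyl} and Lemma \ref{lemma:unguided}, all but $(2\epsilon/3+o(1))K_j$ of the first $K_j$ eigenfunctions are guided. For these, Theorems \ref{thm:weyl} and \ref{thm:nodal} give
\[
hk\leq A(\delta^2\lambda_k)+o(1),\qquad h\nu_k\geq(1-\epsilon/6)A(\delta^2\lambda_k)-o(1).
\]
We may therefore choose $\delta_j$, subject to the admissibility conditions, so small that $K_j\geq j$ and the inequality in part 2 holds. By our convention, it holds for all later choices of the $\delta_i$ and all $\Omega$ satisfying \eqref{eqn:class}.

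This defines an admissible sequence. The domain of Lemma \ref{lemma:domain} satisfies \eqref{eqn:class} for all large $j$, which proves part 2. Finally, $\nu_k\leq k$ by Courant's theorem for analytic vector fields \cite{EL,FH}.
\end{proof}

\section{Harmonic analysis on Carnot groups}\label{sec:carnot}

We turn to Theorem \ref{thm:B}. Let $G$ be a Carnot group of dimension $n\geq2$ and homogeneous dimension $Q=2\alpha$. Let $L_G=-\sum X_i^2$, where the $X_i$ are left-invariant and span the first layer. For bounded $F$ of compact support, $F(L_G)f=f*k_F$, and there is a constant $W>0$ with
\begin{equation}\label{eqn:plancherel}
\|k_F\|_2^2=W\int_0^\infty|F(\lambda)|^2\,d(\lambda^\alpha)
\end{equation}
\cite{Christ}. For a bounded open set $B\subset G$,
\begin{equation}\label{eqn:weylG}
N_B(\lambda)\sim W|B|\lambda^\alpha .
\end{equation}
Indeed, by \eqref{eqn:plancherel} the heat kernel of $G$ equals $W\Gamma(\alpha+1)\theta^{-\alpha}$ on the diagonal. The Dirichlet heat kernel of $B$ is smaller and, by dilation, asymptotic to it at each point of $B$. Dominated convergence and Karamata's theorem give \eqref{eqn:weylG}.

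The next lemma is the comparison of constants which appears as a hypothesis in \cite{FH}. We have no control over which groups will occur, so we include a proof for all of them. Its reduction to $\R^n$, one coordinate at a time, follows the treatment of Young's inequality by Klein and Russo \cite{KR}.

\begin{lemma}\label{lemma:FK}
There is $\gamma<1$ such that $\gamma W\lambda^\alpha\,|\{f\neq0\}|\geq1$ for every nonzero compactly supported $f$ on $G$ with $\sum\|X_if\|^2\leq\lambda\|f\|^2$.
\end{lemma}

\begin{proof}
If $n=2$, then $G=\R^2$ and this is Pleijel's use of the Faber--Krahn inequality. Let $n\geq3$. We may assume that $f\geq0$ and $\|f\|=1$. Put $\lambda'=(1+2/\alpha)\lambda$ and $F(u)=(\lambda'-u)_+$. Then
\begin{equation}\label{eqn:trilinear}
\frac{2\lambda}\alpha\leq\langle F(L_G)f,f\rangle\leq\iint f(x)\,|k_F|(y)\,f(xy)\,dx\,dy .
\end{equation}
In exponential coordinates adapted to the grading, Haar measure is Lebesgue measure and $(xy)_i=x_i+y_i+R_i$, where $R_i$ depends only on coordinates of index less than $i$. Apply the one-dimensional Riesz rearrangement inequality \cite[Ch.~3]{LL} in $(x_n,y_n)$. This replaces the three functions by their Steiner symmetrizations and removes the shift $R_n$. The same can then be done in $(x_{n-1},y_{n-1})$, and so on. At the end the group law is addition, and $f$ has become an equimeasurable function $f^\sharp$ on $\R^n$. So the right side of \eqref{eqn:trilinear} is at most $\|k_F\|_2\|f^\sharp*f^\sharp\|_2$.

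By \eqref{eqn:plancherel}, $\|k_F\|_2^2=2W\lambda'^{\,\alpha+2}/((\alpha+1)(\alpha+2))$. Lemma \ref{lemma:conv} in the Appendix now gives the assertion with
\[
\gamma=c_n\Theta(\alpha),\qquad\Theta(\alpha)=\frac{\alpha+2}{2(\alpha+1)}\Big(1+\frac2\alpha\Big)^\alpha .
\]
It remains to check that $\gamma<1$. If $n=3$, then $\alpha\in\{3/2,2\}$, so $\Theta\leq8/3$, while $c_3<3/8$. If $n\geq4$ and $\alpha\leq4$, then $\Theta\leq\frac23(\frac32)^4=27/8$, while $c_n<1/(2\sqrt3)<8/27$. If $\alpha>4$, then $n\geq5$, so $c_n<2/9$, while $\Theta\leq\frac35e^2<9/2$.
\end{proof}

\section{Noncharacteristic boundaries}\label{sec:nonchar}

Let $M$ and $\Omega$ be as in Theorem \ref{thm:B}. Fix coordinates on a Carnot group $G$, and let $B$ be their unit ball. Given a set $\mathcal U$ of systems on the closed ball $2\overline B$, we say that a smooth embedding $\Psi:2\overline B\to\Omega$ has \emph{type $\mathcal U$ at scale $\epsilon$} if $(\epsilon\Psi^*X_i,\ D^{-1}\Psi^*\mu)\in\mathcal U$ for some constant $D>0$. At a suitable energy, each such chart makes $P$ fall short of $N$ by at least one.

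\begin{theorem}\label{thm:local}
Let $G$ have dimension $n$ and step at most $s_0$, with $p$ left-invariant fields spanning its first layer. There are a $C^\infty$-open neighborhood $\mathcal U$ of this system and a number $\Lambda\geq1$ with the following property. If $\epsilon\leq1$ and $\Omega$ contains $J$ disjoint charts of type $\mathcal U$ at scale $\epsilon$, then
\[
P(\lambda)\leq N(\lambda)-J\qquad\text{for some }\lambda\in[\Lambda\epsilon^{-2},2\Lambda\epsilon^{-2}].
\]
\end{theorem}

\begin{proof}
Choose a smaller concentric ball $B'\subset B$ and $\eta\in(0,1)$ with $\gamma(1+2\eta)^\alpha|B|<|B'|$. Choose smooth $\varphi,\varphi'$ with $\varphi^2+\varphi'^2=1$, $\operatorname{supp}\varphi\subset B$ and $\varphi'=0$ on $B'$. There is a neighborhood $\mathcal U_0$ of the system of $G$ in which the densities lie between $1/2$ and $2$, some fixed $n$ brackets of total length $Q$ have determinant bounded away from zero, and
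\[
\sum_i\big(|X_i\varphi|^2+|X_i\varphi'|^2\big)\leq C_0 .
\]
The constants below depend on these choices and on $M$, but not on $\Lambda$, $\epsilon$ or $J$.

We first claim that there is $c_1>0$ such that, for every large $\Lambda$, all systems in some neighborhood $\mathcal U\subset\mathcal U_0$ satisfy
\begin{equation}\label{eqn:gain}
N_{B'}(\Lambda)-P_B((1+2\eta)\Lambda)\geq c_1\Lambda^\alpha .
\end{equation}
Consider a sequence of systems converging to that of $G$. Using fixed test functions in $C_c^\infty(B')$, we see that the lower limit of $N_{B'}(\Lambda)$ is at least its value for $G$. By (F5), normalized disjoint functions with Rayleigh quotients below $(1+2\eta)\Lambda$ converge in $L^2$ along a subsequence. The limits are disjoint and supported in $\overline B$, and their Rayleigh quotients on $G$ are at most $(1+2\eta)\Lambda$. By Lemma \ref{lemma:FK} there are at most $\gamma W(1+2\eta)^\alpha\Lambda^\alpha|B|$ of them. Together with \eqref{eqn:weylG}, this proves \eqref{eqn:gain}.

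Now let $\Psi_1,\dots,\Psi_J$ be the charts, and assume $\eta\Lambda\geq C_0$. Let $\varphi_l$ be $\varphi$ transported by $\Psi_l$. Let $\varphi_0$ be $\varphi'$ in each chart and $1$ elsewhere. The IMS localization formula, used for nodal domains as in \cite{Lena}, reads
\[
q(f)-\lambda\|f\|^2=\sum_{l=0}^J\Big(q(\varphi_lf)-\int(\lambda+V)(\varphi_lf)^2d\mu\Big),\qquad V=\sum_{i,l}|X_i\varphi_l|^2 .
\]
Here $0\leq V\leq C_0\epsilon^{-2}$, and $V$ is supported in the sets $\Psi_l(B)$. Put $\theta=\epsilon^2/\Lambda$ and let $1\leq\theta\lambda\leq1+\eta$.

Take $P(\lambda)$ disjoint functions $f$ for which the left side is negative. For each of them, some term on the right is negative. For a given $l\geq1$, this happens for at most $P_B((1+2\eta)\Lambda)$ of them, computed for the system of $\Psi_l$. For the remaining $f$ the zeroth term is negative. The corresponding functions $\varphi_0f$ are disjoint and vanish on every $\Psi_l(B')$. Together with $N_{B'}(\Lambda)$ Dirichlet eigenfunctions from each $\Psi_l(B')$, they span a space on which $L-V-\lambda$ is negative definite. If $N_V$ is the counting function of $L-V$, then \eqref{eqn:gain} gives
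\begin{equation}\label{eqn:PNV}
P(\lambda)\leq N_V(\lambda)-c_1\Lambda^\alpha J .
\end{equation}

It remains to compare $N_V$ with $N$. We have $N_V\geq N$, and the Golden--Thompson inequality \cite{Simon} gives
\[
\theta\int_\R(N_V-N)(\lambda)\,e^{-\theta\lambda}d\lambda
=\Tr e^{-\theta(L-V)}-\Tr e^{-\theta L}
\leq\int H_\theta(x,x)\,(e^{\theta V}-1)\,d\mu .
\]
In a chart with normalizing constant $D$ we have $\mu(\Psi_l(B))\leq CD$. By (F1), also $\mu(B(x,\sqrt\theta))\geq cD\Lambda^{-\alpha}$ for $x\in\Psi_l(B)$. Moreover $e^{\theta V}-1\leq2C_0/\Lambda$. By (F2), the right side is at most $C\Lambda^{\alpha-1}J$. Hence for some $\lambda$ with $1\leq\theta\lambda\leq1+\eta$,
\[
N_V(\lambda)-N(\lambda)\leq e^2\eta^{-1}C\Lambda^{\alpha-1}J .
\]
In view of \eqref{eqn:PNV}, it suffices to fix $\Lambda$ large, and then $\mathcal U$.
\end{proof}

The charts will be found inside small balls, and the next lemma provides enough of these. It is the only place where the hypothesis on the boundary is used.

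\begin{lemma}\label{lemma:balls}
Let $C_1>0$. For all small $r$, the set $\Omega$ contains $J(r)$ disjoint balls of radius $C_1r$, where $N(Rr^{-2})\leq C_RJ(r)$ for every fixed $R\geq1$.
\end{lemma}

\begin{proof}
There is $c>0$ such that for $x\in\Omega$ and small $\rho$, the set $\Omega\cap B(x,\rho)$ contains a ball of radius $c\rho$. This is clear away from the boundary. Near it, let $\Omega=\{\varrho>0\}$ with $d\varrho\neq0$. One of the fields $\pm X_i$ increases $\varrho$ at a rate bounded below, and we follow it for time $\rho/2$. Since $\varrho$ is Lipschitz for the Carnot--Carath\'eodory distance, a ball of radius $c\rho$ about the endpoint lies in $\Omega$.

Put $\rho=C_1r/c$ and let $J(r)$ be the size of a maximal $2\rho$-separated subset of $\Omega$. This gives the disjoint balls. The balls of radius $2\rho$ about the points of this subset cover $\Omega$. With $\theta=r^2/R$, doubling and (F2) give
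\[
N(Rr^{-2})\leq e\Tr e^{-\theta L}\leq C\int_\Omega\frac{d\mu(x)}{\mu(B(x,\sqrt\theta))}\leq C_RJ(r).
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mathcal K$ be the closure in $C^\infty_{\rm loc}$ of the systems in (F3). It is compact, and its members are bracket generating with step at most $s_0$. For $Y\in\mathcal K$, let $G$ be the Carnot group at a regular point of $Y$, and take $\mathcal U$ and $\Lambda$ from Theorem \ref{thm:local}. By (F4), $Y$ has a chart of type $\mathcal U$ at some scale $\rho\leq1$. The same embedding serves for all systems near $Y$. Cover $\mathcal K$ by finitely many such neighborhoods, say $J_0$ of them, and let $R$ be the largest of the corresponding numbers $2\Lambda\rho^{-2}$.

Given a large $K$, define $r$ by $Rr^{-2}=\lambda_K$. Lemma \ref{lemma:balls} gives $J$ maps $\Phi_{x,r}$ with disjoint images in $\Omega$, where $K\leq N(2\lambda_K)\leq C_{2R}J$. At least $J/J_0$ of their systems lie in one member of the cover. By composition, these give disjoint charts in $\Omega$ of a single type and at a single scale $\rho r$. Theorem \ref{thm:local} now provides $\lambda\leq\lambda_K$ with
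\[
P(\lambda)\leq N(\lambda)-2cK,\qquad\text{where }2c=1/(J_0C_{2R}).
\]
In particular $2cK\leq N(\lambda)\leq K$. There are at least $cK$ integers $k$ with $N(\lambda)-cK<k\leq N(\lambda)$. By \eqref{eqn:nuP}, each of them satisfies $\nu_k\leq P(\lambda)\leq k-cK\leq(1-c)k$.
\end{proof}

\section{Appendix: A convolution inequality}

\begin{lemma}\label{lemma:conv}
For $n\geq3$ there is $c_n<\frac38\big(\frac4{3\sqrt3}\big)^{n-3}$ such that for all nonnegative $f\in L^2(\R^n)$,
\[
\|f*f\|_2^2\leq c_n\,|\{f\neq0\}|\,\|f\|_2^4 .
\]
\end{lemma}

\begin{proof}
Let $n=3$. By Riesz's rearrangement inequality and scaling, we may assume that $f$ is radial, that $\|f\|_2=1$, and that its support is the unit ball $B$. For $|\xi|=\rho$, the Cauchy--Schwarz inequality gives
\[
|\hat f(\xi)|^2\leq\int_B\Big(\frac{\sin\rho|x|}{\rho|x|}\Big)^2dx=\frac{2\pi}{\rho^2}\Big(1-\frac{\sin2\rho}{2\rho}\Big).
\]
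The right side is $2\pi$ times the Fourier transform of $\frac1{4\pi}(|x|^{-1}-\frac12)_+$. By Plancherel's theorem, $\|f*f\|_2^2\leq2\pi\langle Sf,f\rangle$, where
\[
Sf(x)=\int_B\Big(\frac1{4\pi|x-y|}-\frac1{8\pi}\Big)f(y)\,dy .
\]
Let $\beta^{-2}$ be the largest eigenvalue of the compact operator $S$ on the radial functions in $L^2(B)$. An eigenfunction $u$ satisfies $-\Delta u=\beta^2u$ and, by Newton's theorem, $u'(1)=-2u(1)$. So $u$ is a multiple of $\sin(\beta r)/r$, and $\beta\cos\beta+\sin\beta=0$. This expression is positive for $0<\beta\leq2$. Hence $\beta>2$, and we may take $c_3=2\pi/(\beta^2|B|)=3/(2\beta^2)<3/8$.

For the inductive step, let $f_t=f(\cdot,t)$ be the slices of a function on $\R^n\times\R$, and put $\phi(t)=|\{f_t\neq0\}|^{1/4}\|f_t\|_2$. By Plancherel's theorem and the inductive hypothesis, $\|f_t*f_{t'}\|_2\leq\sqrt{c_n}\,\phi(t)\phi(t')$. Minkowski's inequality, the sharp Young inequality \cite{Beckner} and H\"older's inequality give, in turn,
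\[
\|f*f\|_2^2\leq c_n\|\phi*\phi\|_2^2\leq\frac{4c_n}{3\sqrt3}\|\phi\|_{4/3}^4\leq\frac{4c_n}{3\sqrt3}\,|\{f\neq0\}|\,\|f\|_2^4 .
\]
\end{proof}

\end{document}
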